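\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\newcommand{\mlap}{\textsc{MLAP}\xspace}
\newcommand{\mlapd}{\textsc{MLAP-deadline}\xspace}
\newcommand{\mlapdelay}{\textsc{MLAP-delay}\xspace}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\TreeCost}{\mathrm{TreeCost}}
\newcommand{\Delay}{\mathrm{Delay}}
\newcommand{\due}{\operatorname{due}}

\title{Multi-Level Aggregation via Prepaid Delay:\\ A Short Proof of the $2D$ Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
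\maketitle

\begin{abstract}
Ahmadian, Chawla, Kumar, Purohit, and Zhang recently proved that the Multi-Level Aggregation Problem (\mlap) with arbitrary delay functions has a deterministic $2D$-competitive algorithm on trees of depth $D$. We give a self-contained proof of their theorem whose analysis takes about a page. The same proof gives the known ratio of $D$ for deadlines.

We use a different algorithm, which pays each unit of delay at most once, possibly before it accrues, into the counter of a single node. Every unit has a fixed due time, so general delays can be handled by the earliest-due-first rule. A direct charging argument with three cases then replaces the dual construction.
\end{abstract}

\section{Introduction}

Jobs that share part of a route are cheaper to handle together. A warehouse can combine the orders of several stores into one shipment, and a router can combine several messages into one packet. Waiting for such an opportunity has its own price, and the decision to stop waiting must be made before future jobs are known.

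The \emph{multi-level aggregation problem} (\mlap) poses this question on a weighted rooted tree. Requests appear at the nodes over time. An algorithm may at any moment pay for a subtree containing the root, which serves all requests waiting in that subtree. There are two standard ways to penalize waiting:
\begin{itemize}[nosep]
\item \emph{MLAP with Deadlines} (\mlapd): every request must be served by a given time, and only the subtrees are paid for.
\item \emph{MLAP with Delays} (\mlapdelay): every request accrues a cost while it waits, which is added to the cost of the subtrees.
\end{itemize}

Bienkowski et al.~\cite{BBB} introduced the problem and obtained competitive ratios exponential in the depth $D$ of the tree. For deadlines, the ratio was reduced to $O(D)$ by Buchbinder et al.~\cite{BFNT} and to $D$ by McMahan~\cite{McM}. For delays, Azar and Touitou~\cite{AT19} obtained $O(D^2)$, and this stood until Ahmadian et al.~\cite{ACKPZ} proved a ratio of $2D$.

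The proof in~\cite{ACKPZ} builds a dual solution in hindsight, and it is considerably harder for delays than for deadlines. In this paper we show that, with a suitable algorithm, one short argument settles both cases.

\subsection{Our Results}

We give new proofs of the following two theorems. The second is the main result of~\cite{ACKPZ}.

\begin{theorem}[\cite{McM,ACKPZ}]\label{thm:deadlines}
On every weighted tree of depth $D$, \mlapd admits a deterministic online algorithm with competitive ratio at most $D$.
\end{theorem}

\begin{theorem}[\cite{ACKPZ}]\label{thm:delays}
On every weighted tree of depth $D$, \mlapdelay with arbitrary delay functions admits a deterministic online algorithm with competitive ratio at most $2D$.
\end{theorem}

The weights and the delay rates need only be non-negative, and the bounds have no additive constant. Both theorems are proved for Algorithm~\ref{alg:main} below, which is not the algorithm of~\cite{ACKPZ}. The proof relies on no earlier result.

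\subsection{Overview of Techniques}

\paragraph{Recursive budgets.}
As in~\cite{BFNT,AT19,McM,ACKPZ}, a node that is about to be transmitted may spend its own weight on urgent requests below it. Money only moves down the tree, so each unit is spent at most $D$ times. The difficulty is to show that the money entering this process is at most the optimal cost.

\paragraph{Algorithmic contribution: Ordering units of delay.}
In~\cite{ACKPZ}, urgency is a property of a \emph{set} of requests, namely the time at which its delay covers the weight of a subtree. The analysis must therefore work out afterwards which requests paid for which nodes (\emph{patrons}), and prove that the order of urgency is consistent across services (\emph{freezetime dominance}).

We instead cut each delay function into infinitesimal \emph{bills}, each with a fixed due time. A bill is paid into the lowest counter above its request that still has room. Budgets are spent on paying bills early, in order of due time. The algorithm itself thus assigns each paid bill to one node, and the order of urgency never changes.

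The ingredients have precedents. Counters that are filled by delay from the bottom up appear in~\cite{AGGP}. Paying for future delay out of a budget appears in~\cite{AT20}. Viewing delay as a collection of deadlines with penalties appears in~\cite{GKP}. Our contribution is to combine them so that prepaid delay is also what buys the nodes.

\paragraph{Analytic contribution: One inequality per phase.}
Call a paid bill \emph{exposed} if the optimum does not transmit the receiving node between the payment and the due time. Consider the exposed bills that a node receives between two of its transmissions. We show that either the optimum pays for them, or the node has already passed at least as large an amount of exposed bills to its descendants. When we sum over all nodes, the amounts passed down cancel.

Exposure adapts the overdue and late nodes of~\cite{BBB,McM} to bills. Passing a charge to a node's previous investments is also done in~\cite{McM,ACKPZ}, and our Cases~2 and~3 correspond to the disjoint and overlapping nodes of~\cite{ACKPZ}.

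\paragraph{Organization.}
Section~\ref{sec:prelim} defines the problem and the bills. Section~\ref{sec:main} contains the algorithm and its entire analysis. Section~\ref{sec:tight} gives a tight example for deadlines, and Section~\ref{sec:related} discusses related work.

\section{Preliminaries}\label{sec:prelim}

\subsection{Multi-Level Aggregation Problem (MLAP)}

An instance consists of a rooted tree $\tree$ with node weights $w(v)\ge 0$ and a finite set $\mathcal J$ of requests. We write $\tree_v$ for the subtree rooted at $v$, and $P(v)$ for the path from $v$ to the root, including both ends. The \emph{depth} of $v$ is $|P(v)|$, and $D$ is the largest depth.

Request $j$ arrives at node $v_j$ at time $a_j$ and is \emph{pending} until it is served. A \emph{service} transmits a subtree that contains the root and serves all pending requests at its nodes. Its cost is the total weight of the subtree.

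\paragraph{Deadlines and delays.}
We treat both variants in one model. Request $j$ has a deadline $d_j\in[a_j,\infty]$, and serving it at time $t$ incurs a delay cost $f_j(t)$. The function $f_j$ is non-decreasing, zero up to $a_j$, finite and continuous up to $d_j$, and infinite after $d_j$.
\begin{itemize}[nosep]
\item In \mlapd, $d_j$ is finite and $f_j(t)=0$ for $t\le d_j$.
\item In \mlapdelay, $d_j=\infty$ and $f_j(t)=\int_{a_j}^t \mathrm{delay}(j,\tau)\,d\tau$ for a non-negative delay rate.
\end{itemize}
A request that is never served incurs $f_j(\infty)=\lim_{t\to\infty}f_j(t)$.\footnote{This matters only for bounded $f_j$, where the algorithm of~\cite{ACKPZ} may also leave a request pending forever. Some such convention is necessary: if requests with zero delay had to be served, an adversary could release a new one after every service. A known horizon by which all requests must be served is a common deadline, and so is covered by our model.} The cost of a solution $O$ is $\TreeCost(O)+\Delay(O)$, the total cost of its services plus the total delay incurred.

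\paragraph{Online arrivals and competitive ratio.}
The tree is known from the start. Request $j$, together with $f_j$, is revealed at time $a_j$, before any service at that time. An algorithm is $c$-competitive if its cost on every instance is at most $c\cdot\OPT$, where $\OPT$ is the optimal offline cost.

\subsection{Bills}

A \emph{bill} of request $j$ is a pair $(j,y)$ with $0\le y<f_j(\infty)$. Its \emph{due time} is
\[
\due(j,y)=\inf\{t: f_j(t)>y\}.
\]
The \emph{amount} of a set of bills is its Lebesgue measure in $y$, summed over the requests. For example, a request with delay rate $1$ has one unit of bills falling due per unit of time. A request in \mlapd has an infinite amount of bills, all due at $d_j$.

A solution \emph{incurs} a bill of $j$ if it has not served $j$ by the bill's due time. Since $f_j$ is non-decreasing and left-continuous, $\due(j,y)<t$ holds exactly when $y<f_j(t)$. Hence \emph{the delay cost of a solution equals the amount of bills that it incurs}.

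\section{MLAP with Deadlines and Delays}\label{sec:main}

\subsection{Algorithm}

Each node $v$ has a counter $c_v\in[0,w(v)]$, initially $0$. The node is \emph{full} if $c_v=w(v)$, and \emph{funded} if all nodes of $P(v)$ are full. The funded nodes, if there are any, form a subtree containing the root. A pending request is \emph{open} if its node is not funded.

To \emph{pay} a bill of an open request $j$ is to deposit it in the counter of the deepest node of $P(v_j)$ that is not full. The counter grows by the amount deposited. Each bill is paid at most once. Payments are only bookkeeping and do not affect the delay actually incurred.

\begin{algorithm}[H]
\caption{Online Multi-Level Aggregation with Prepaid Delay (at each time $t$)}\label{alg:main}
\begin{algorithmic}[1]
\State Pay the unpaid bills of open requests that are due at $t$. \Comment{\emph{forced} payments}\label{line:forced}
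\If{some pending request is at a funded node}
  \While{some funded node $u$ has not had a turn at time $t$}
    \State \parbox[t]{0.82\linewidth}{\emph{Turn of $u$:} pay unpaid bills of open requests in $\tree_u$, earliest due first, until an amount $w(u)$ has been paid or no such bill remains.\strut}
  \EndWhile
  \State Transmit the subtree of funded nodes and reset their counters to $0$.
\EndIf
\end{algorithmic}
\end{algorithm}

Turns may be taken in any fixed order. Payments are continuous: when a counter fills, later deposits go further up the path, and when a request stops being open, its bills stop being paid.

\paragraph{Making the payments.}
The paid bills of $j$ always form an initial interval $0\le y<x_j$. To pay in order of due time, advance a pointer $\tau$ and raise $x_j$ to $\max\{x_j,f_j(\tau)\}$ for all the relevant open requests simultaneously. In Line~\ref{line:forced} the pointer is the real time. In a turn it is a simulated time that runs from $t$ towards $\infty$ and stops when the budget is spent.

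If the pointer reaches the deadline of a relevant open request $j$, it pauses while $x_j$ is raised until $j$ is no longer open or the budget is spent. Equal deadlines are handled in a fixed order. Line~\ref{line:forced} has no budget, and paying at most the weight of $P(v_j)$ makes $v_j$ funded. So no deadline is missed.

After a service every pending request is open, so there is at most one service at each time. Every service serves a request, so there are at most $|\mathcal J|$ services, and each counter fills at most once between two of them. The process is therefore well defined, and the total amount paid is finite.

We will use two immediate properties of the algorithm.
\begin{enumerate}[label=(P\arabic*),nosep]
\item A request that is pending at time $t$ and is not served at $t$ is open throughout the steps at time~$t$. Indeed, a node that becomes funded stays funded until it is transmitted.
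\item A turn of $u$ deposits only in proper descendants of $u$, because all of $P(u)$ is full.
\end{enumerate}

\subsection{Competitive Ratio Analysis}

Let $F$ be the total amount of forced payments. We bound the cost of the algorithm from above, and the optimal cost from below, in terms of $F$.

\begin{lemma}\label{lem:upper}
$\TreeCost(\ALG)\le D\cdot F$ and $\Delay(\ALG)\le D\cdot F$.
\end{lemma}

\begin{lemma}\label{lem:lower}
$\OPT\ge F$.
\end{lemma}

Together the lemmas give $\TreeCost(\ALG)+\Delay(\ALG)\le 2D\cdot\OPT$, which is Theorem~\ref{thm:delays}. In \mlapd the algorithm meets every deadline and so incurs no delay, which gives Theorem~\ref{thm:deadlines}.

\paragraph{Upper bound on the algorithm.}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Let $\Pi_k$ be the total amount ever deposited in nodes of depth at most $k$, with $\Pi_0=0$. Each transmission of a node $u$ removes $w(u)$ from its counter, so $\TreeCost(\ALG)\le\Pi_D$. If the algorithm incurs a bill, then by (P1) the request is open at the due time, and the bill is paid then at the latest. So $\Delay(\ALG)\le\Pi_D$ as well.

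Each turn of $u$ pays at most $w(u)$ and is followed by a transmission of $u$. Hence the turns of $u$ pay in total no more than is deposited in $u$. By (P2), a deposit at depth at most $k$ is either forced or made in the turn of a node of depth at most $k-1$. Therefore $\Pi_k\le F+\Pi_{k-1}$, and $\Pi_D\le D\cdot F$.
\end{proof}

\paragraph{Lower bound on the optimum.}
Fix any solution $O$ of finite cost.

\begin{definition}[Exposed bills]
A bill that is deposited in node $v$ at time $t$ and is due at time $d$ is \emph{exposed} if $O$ does not transmit $v$ during $(t,d]$.
\end{definition}

Every forced bill is exposed, since for it the interval $(t,d]$ is empty.

The times at which the algorithm transmits $v$ cut the time axis into the \emph{phases} of $v$. These are intervals $(s,s']$, the first starting at $-\infty$ and the last extending to $+\infty$. The counter $c_v$ is reset only at the end of a phase, so at most $w(v)$ is deposited in $v$ during a phase.

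\begin{claim}\label{claim:phase}
Let $I=(s,s']$ be a phase of $v$. The amount of exposed bills deposited in $v$ during $I$ is at most the sum of
\begin{enumerate}[label=(\alph*),nosep]
\item the cost that $O$ pays for transmitting node $v$ during $I$;
\item the amount of bills deposited in $v$ during $I$ that $O$ incurs; and
\item the amount of exposed bills paid in the turn of $v$ at time $s$ (zero if $s=-\infty$).
\end{enumerate}
\end{claim}

\begin{proof}
Let $B$ be the set of exposed bills deposited in $v$ during $I$. Its amount is at most $w(v)$.

\textbf{Case 1: $O$ transmits $v$ during $I$.} Then (a) is at least $w(v)$, and we are done.

Assume from now on that $O$ does not transmit $v$ during $I$. Consider a bill in $B$ that is paid at time $t$ and due at time $d$. The solution $O$ does not transmit $v$ during $(s,t]\subseteq I$, nor during $(t,d]$. Since a service that contains a node contains its ancestors,
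\begin{equation}\label{eq:gap}
\text{$O$ transmits no node of $\tree_v$ during $(s,d]$.}
\end{equation}
Note also that the bill's request is located in $\tree_v$.

\textbf{Case 2: every bill in $B$ belongs to a request that arrived after $s$.} Take such a bill, of request $j$ and with due time $d$. As $[a_j,d]\subseteq(s,d]$, \eqref{eq:gap} shows that $O$ has not served $j$ by time $d$. So $O$ incurs every bill in $B$, and (b) is at least the amount of $B$.

\textbf{Case 3: some bill in $B$ belongs to a request $j$ with $a_j\le s$.} Then $s$ is finite, and $v$ had a turn at time $s$. Let $d$ be the due time of this bill. The bill is paid after $s$, so it was unpaid throughout that turn, and by (P1) $j$ was open throughout that turn. The bill was thus available to $v$ and was not chosen. Consequently $v$ paid its whole budget $w(v)$, and only on bills due no later than $d$. These were deposited in nodes of $\tree_v$ at time $s$, so by \eqref{eq:gap} all of them are exposed. Hence (c) equals $w(v)$.
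\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Let $E$ be the amount of exposed bills paid in turns. The amount of all exposed bills is then $F+E$. Sum Claim~\ref{claim:phase} over all nodes and phases. The terms (a) add up to $\TreeCost(O)$, because the phases of a node partition time. The terms (b) add up to at most $\Delay(O)$, because no bill is paid twice. The terms (c) add up to $E$, because each turn of a node immediately precedes exactly one of its phases. Thus
\[
F+E\le\TreeCost(O)+\Delay(O)+E.
\]
Since $E$ is finite, $F$ is at most the cost of $O$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:deadlines} and~\ref{thm:delays}.

\paragraph{Fractional solutions.}
Dual fitting gives the bounds of~\cite{ACKPZ} against the LP relaxation as well. The theorems do not require this, but our argument gives it too. Let $X_v(A)$ be the extent to which a fractional solution transmits $v$ during a set $A$ of times, so that $X_u\le X_v$ for $u\in\tree_v$. This solution pays $w(v)X_v(\mathbb R)$ for node $v$, and it incurs the fraction $(1-X_{v_j}([a_j,d]))^+$ of a bill of $j$ due at $d$.

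If such a bill is deposited in $v$ at a time $t$ in the phase $I=(s,s']$, define its \emph{exposure} as
\[
\bigl(1-X_v((t,d])\bigr)^+ \;\le\; X_v(I)+\bigl(1-X_v((s,d])\bigr)^+ .
\]
If $a_j>s$, the last term is at most the fraction of the bill that is incurred. If $a_j\le s$, then as in Case~3 the turn of $v$ at $s$ paid an amount $w(v)$ of bills, each with exposure at least the last term. Integrating over the bills of the phase, whose amount is at most $w(v)$, gives the fractional form of Claim~\ref{claim:phase}. Forced bills have exposure $1$, so the summation is unchanged.

\section{Tight Example for Algorithm~\ref{alg:main}}\label{sec:tight}

A variant of the example in~\cite{ACKPZ} shows that our analysis is tight for deadlines. Take a path $v_1,\dots,v_D$ of unit-weight nodes rooted at $v_1$. For $k=1,\dots,K$, one request arrives at every node at time $k-\frac12$. The request at $v_1$ has deadline $k$, and the request at $v_i$ for $i\ge2$ has deadline $K+i$.

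At each time $k$, a forced payment fills $v_1$. The turn of $v_1$ fills $v_2$, the turn of $v_2$ fills $v_3$, and so on, and the whole path is transmitted. The algorithm thus pays $KD$. Sending only the root at times $1,\dots,K-1$ and the whole path at time $K$ costs $K-1+D$, so the ratio tends to $D$ as $K\to\infty$. We do not claim that the further factor of $2$ for delays is tight for every $D$.

\section{Related Work}\label{sec:related}

For $D=1$, \mlap is the TCP acknowledgment problem, whose optimal deterministic ratio is $2$~\cite{DGS}. For $D=2$ it is the joint replenishment problem, where a ratio of $3$ is known~\cite{BKLMS}, better than the general bound. For unbounded depth, the best lower bound we know of is $4$ (see~\cite{McM,ACKPZ}), and the present paper does not narrow the gap between this constant and $O(D)$.

The analyses closest to ours are McMahan's~\cite{McM}, which charges directly to the optimum in the deadline setting, and that of Ahmadian et al.~\cite{ACKPZ}. Lemma~\ref{lem:upper} plays the role of the preflow argument used in~\cite{AT19,ACKPZ}. Lin and Turoczy~\cite{LT} give a different algorithm for deadlines with ratio $e(D+1)$, as well as a bound in terms of the caterpillar dimension of the tree.

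Other objectives have also been studied recently. Azar and Iluz~\cite{AI} allow waiting costs that are not monotone in time, and Lu et al.~\cite{LRLT} charge each service only for the longest wait among its requests.

\end{document}
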